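\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\op}{\operatorname}
\newcommand{\ord}{\op{ord}}
\newcommand{\lev}{\op{lev}}
\newcommand{\debt}{\op{debt}}
\newcommand{\wt}{\op{wt}}
\newcommand{\val}{\op{val}}
\newcommand{\Mgn}{{\calM_{g,n}}}
\newcommand{\oMgn}{{\overline{\calM}_{g,n}}}
\newcommand{\ud}{{\underline{d}}}
\newcommand{\oD}{{\overline{D}_{\ud}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{The pullback of the theta divisor over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
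We find the class of the closure of the pullback of the degree $g-1$ theta divisor on $\oMgn$ and on each of its toroidal blowups, in characteristic zero, in characteristic $p$, and in mixed characteristic. On $\oMgn$ over $\CC$ this is the formula of M\"uller and of Grushevsky and Zakharov. That formula fails in every positive characteristic, and we give the correction.

The vanishing order of the theta function along any toroidal divisor is the minimal cost of a transport problem on the dual graph. We prove this by expanding the determinant of cohomology near a maximally degenerate curve over $\ZZ$. As an application, we decide which trivalent metric graphs are skeleta of curves lying on the divisor.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Mgn\subset\oMgn$ be the moduli stacks over $\ZZ$ of smooth and of stable curves $(C,q_1,\ldots,q_n)$ of genus $g\geq1$, and put $I=\{1,\ldots,n\}$. Fix integers $\ud=(d_1,\ldots,d_n)$ with sum $g-1$ such that $I_-=\{i\mid d_i<0\}$ is nonempty. The section $s_\ud(C,q_1,\ldots,q_n)=\sum d_iq_i$ of the universal Picard variety of degree $g-1$ pulls the theta divisor $\Theta$ back to a closed substack
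$$
D_\ud=\left\{h^0\left(C,\textstyle\sum d_iq_i\right)\geq1\right\}\subset\Mgn,
$$
which we always take with its scheme structure.

This locus has a canonical equation. Let $\pi$ be the universal curve over $\oMgn$, and let $L=\calO(\sum d_iq_i)$. The complex $R\pi_*L$ is locally given by a square matrix, and the determinants of these matrices form a section $\vartheta$ of $(\det R\pi_*L)^{-1}$, the theta function. It cuts out $D_\ud$ on $\Mgn$. Since $c_1(R\pi_*\calO)=\lambda_1$, and $\calO(mq_i)|_{q_i}$ has class $-m\psi_i$, the line bundle of which $\vartheta$ is a section has class
\begin{equation}\label{eq:det}
-\lambda_1+\sum_{i=1}^n\binom{d_i+1}{2}\psi_i .
\end{equation}
The class of the closure of $D_\ud$ in a compactification is therefore known once we know how $\vartheta$ vanishes along the boundary. Theorem~\ref{thm:main}, the main result of this paper, gives these vanishing orders on every toroidal model of $\oMgn$, over any field and over $\ZZ_p$. We first state two special cases.

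Write $d_P=\sum_{i\in P}d_i$, and let $\delta_h^P$ be the class of the boundary divisor where a component of genus $h$ carrying the points in $P$ splits off. Exactly one of the two labels $(h,P)$ and $(g-h,P^c)$ of this divisor satisfies $d_P\geq h$, and we always use that one.

\begin{thm}\label{thm:charp}
Over a field of characteristic $p\geq0$, the locus $D_\ud$ is a divisor, and its closure in $\oMgn$ has class
$$
[\oD]=-\lambda_1+0\cdot\delta_{irr}+\sum_{i=1}^n\binom{d_i+1}{2}\psi_i
-\sum_{d_P\geq h}\left(\binom{d_P-h+1}{2}+\epsilon_h^P\right)\delta_h^P,
$$
where
$$
\epsilon_h^P=\begin{cases}
0,& I_-\not\subseteq P,\\
d_P-h+1,& I_-\subseteq P\text{ and }h>0,\\
Q_P\left(\lfloor d_P/Q_P\rfloor+1\right),& I_-\subseteq P\text{ and }h=0.
\end{cases}
$$
Here $Q_P=1$ if $p=0$. If $p>0$, then $Q_P$ is the largest $Q\in\{1,p,p^2,\ldots\}$ such that $\sum_{i\in P}\lfloor d_i/Q\rfloor=\lfloor d_P/Q\rfloor$.
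\end{thm}

The dependence on $p$ is present in every genus and for every prime. For example, if $\ud=(g-1+Q,-Q)$ with $Q>g$ a power of $p$, then $\epsilon_0^{\{1,2\}}$ equals $g$ in characteristic zero and $Q$ in characteristic $p$.

\smallskip
The second special case concerns the deeper strata. A boundary divisor $Z$ of a toroidal blowup of $\oMgn$ has a dual graph $\Gamma_Z$. Its edges have lengths $\ell_Z=(\ell_e)$, the orders along $Z$ of the smoothing parameters of the nodes. For a set $A$ of vertices, take the union of the corresponding components, identify all of its marked points of negative weight to a single point, and let $\gamma(A)$ be $h^1(\calO)$ of the resulting curve (see Section~2 for a combinatorial definition).

\begin{thm}\label{thm:log}
Let $b:X\to\oMgn$ be a toroidal blowup over a field whose characteristic is zero or greater than $\sum_i\max(d_i,0)$. The closure of $D_\ud$ in $X$ has class
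$$
b^*\left(-\lambda_1+\sum_{i=1}^n\binom{d_i+1}{2}\psi_i\right)-\sum_Z\Phi_0(\Gamma_Z,\ell_Z)\,[Z],
$$
where $\Phi_0$ is defined as follows. On the vertex carrying the $i$-th leg place $d_i$ chips if $d_i\geq0$, and $d_i+1$ chips if $d_i<0$. Then
\begin{equation}\label{eq:Phi0}
\Phi_0(\Gamma,\ell)=\min_j\sum_e\binom{|j_e|+1}{2}\ell_e,
\end{equation}
the minimum being over all integer flows $j$ along the edges after which every set $A$ of vertices holds at least $\gamma(A)$ chips.
\end{thm}

In the general formula the chips arrive and are moved in rounds, one for each power of $p$, and a vertex may go into debt at a price equal to the valuation of $p$.

\medskip
Over $\CC$, Theorem~\ref{thm:charp} is due to M\"uller \cite{muller}, and it contains the formulas of Cukierman \cite{cukierman} and Logan \cite{logan}. Grushevsky and Zakharov \cite[Thm.~6]{gz} computed the pullbacks to $\oMgn$ of the theta divisors of degrees $0$ and $g-1$, also studied by Hain \cite{hain}. They recovered M\"uller's formula in the form
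$$
[\oD]=[s_\ud^*\Theta]-\tfrac18\delta_{irr}-\sum\epsilon_h^P\delta_h^P
$$
by finding the generic vanishing of the theta function along each boundary divisor of $\oMgn$. It is this part of their theorem that we extend. Pullbacks from compactified Jacobians were computed by Kass and Pagani \cite{kp}, and by Pagani, Ricolfi and van Zelm \cite{prvz}.

On degenerating abelian varieties the theta function is governed by the tropical theta function; see \cite{mz,frss}, and the work of Botero, Burgos Gil, Holmes and de Jong \cite{bbhj} for the universal statement over $\ZZ$. This does not determine the vanishing of $\vartheta$, because $s_\ud$ may send an entire boundary divisor into the closure of $\Theta$. The leading terms of the theta series then cancel, to an extent that depends on $p$.

For $\ud=(g,-1)$ our problem concerns limits of Weierstrass points. The closest results there are those of Esteves and Medeiros \cite{em}, of Amini, Gierczak and Richman \cite{agr}, and of Amini, Esteves and Garcez \cite{aeg}, who use submodular functions to describe limit canonical series on general nodal curves. Over $\CC$, the points of $\oD$ can be described using \cite{bcggm}. We do not know of an earlier computation of $[\oD]$ in positive characteristic, or of the vanishing orders in Theorems~\ref{thm:log} and~\ref{thm:main}.

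We borrow three tools. The expansion of $\vartheta$ is a finite version of the Pl\"ucker expansion of a tau function \cite{sw}, known in physics as the sewing of free fermions. Break divisors come from \cite{mz,abks}. Certifying the valuation of a determinant by optimal dual variables and a matrix of leading coefficients is Murota's combinatorial relaxation \cite{murota}.

\medskip
Section~2 introduces the transport problem and its dual variables. In Section~3 we write $\vartheta$ as an explicit determinant near a maximally degenerate curve and compute its valuation; this is Proposition~\ref{prop:order}, which is the core of the paper. The classes are derived in Section~4. The earlier formulas for $[\oD]$ are not used in the proofs.

\section{Graphs, transport plans, and potentials}

Fix a prime $p$. The {\it level} $\lev(m)$ of a nonzero integer $m$ is the exponent of $p$ in $m$. For $j\in\ZZ$ let $c_\nu(j)$ be the sum of the $|j|$ smallest positive integers of level $\nu$. As $j$ runs over $\ZZ$, the differences $c_\nu(j+1)-c_\nu(j)$ run in increasing order over all integers of level $\nu$. In particular $c_\nu$ is convex.

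Let $\Gamma$ be a stable graph of genus $g$ with legs $I$, vertices $V$, edges $E$, and vertex genera $g_v$. A {\it flag} is a half-edge or a leg. We write $a\in v$ if the flag $a$ is attached to $v$, and $\bar a$ for the half-edge opposite to a half-edge $a$. For a function $B$ on $V$ we put $B(A)=\sum_{v\in A}B(v)$.

\begin{itemize}
\item {\bf Break divisors.} Form a graph $\Gamma^*$ by adding a vertex $*$, turning each leg in $I_-$ into an edge to $*$, and deleting the other legs. For $A\subseteq V$ let $H(A)$ be the first integral homology of the subgraph induced on $A\cup\{*\}$, and put
$$
\gamma(A)=\op{rk}H(A)+\sum_{v\in A}g_v.
$$
Then $\gamma(V)=g-1+|I_-|$. Since $H(A)\cap H(A')=H(A\cap A')$, the function $\gamma$ is supermodular:
$$
\gamma(A)+\gamma(A')\leq\gamma(A\cup A')+\gamma(A\cap A').
$$
A {\it break divisor} is a function $B:V\to\ZZ$ with $B(A)\geq\gamma(A)$ for all $A$ and $B(V)=\gamma(V)$. In particular $B\geq0$.

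\item {\bf Plans.} Consider integers $j_a^\nu$, indexed by the flags $a$ and by $\nu\geq0$, almost all zero, such that
$$
j_{\bar a}^\nu=-j_a^\nu,\qquad j_i^\nu=\lfloor d_i/p^\nu\rfloor-\lfloor d_i/p^{\nu+1}\rfloor\quad(i\in I).
$$
We think of $j_a^\nu$ as the number of chips entering a vertex through $a$ in round $\nu$. After round $\nu$ the vertex $v$ holds
$$
B_\nu(v)=\sum_{\mu\leq\nu}\sum_{a\in v}j_a^\mu
$$
chips, and we put $B_{-1}=0$. We call $j$ a {\it plan} if the eventual value $B$ of $B_\nu$ is a break divisor. The sum $\sum_\nu j_i^\nu$ is $d_i$ for $d_i\geq0$ and $d_i+1$ for $d_i<0$, so $B(V)=\gamma(V)$ is automatic.

\item {\bf Cost.} The debt of a plan is
$$
\debt(j)=\sum_{v,\nu}\max(0,-B_\nu(v)).
$$
For $\ell\in\RR_{\geq0}^E$ and $\rho\in[0,\infty]$ we define
\begin{equation}\label{eq:Phi}
\Phi_\rho(\Gamma,\ell)=\min_{\text{plans }j}\left(\sum_{e\in E}\ell_e\sum_{\nu}c_\nu(j_e^\nu)+\rho\cdot\debt(j)\right),
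\end{equation}
where $j_e^\nu$ is the value on either half of $e$, and $\infty\cdot0=0$. The expression in brackets is the {\it cost} of $j$.
\end{itemize}

Any set of vectors with nonnegative integer entries has finitely many minimal elements (Dickson's lemma). Hence finitely many plans suffice in \eqref{eq:Phi} for all $(\ell,\rho)$ at once.

For $Q=p^{\nu+1}$ put $F_Q(x)=x-\lfloor x/Q\rfloor$, so that $\sum_{\mu\leq\nu}j_i^\mu=F_Q(d_i)$. The function $F_Q$ on $\ZZ$ is nondecreasing and subadditive, and $F_Q(-1)=F_Q(0)=0$.

\begin{prop}\label{prop:basic}
The function $\Phi_\rho$ has the following properties.
\begin{enumerate}
\item[(a)] There is a plan without debt. Hence $\Phi_\rho$ is finite, and $\Phi_\rho(\Gamma,0)=0$.
\item[(b)] Contracting an edge of length zero does not change $\Phi_\rho$.
\item[(c)] $\Phi_0$ is given by \eqref{eq:Phi0}. If $p>\sum_i\max(d_i,0)$, then $\Phi_\rho=\Phi_0$ for all $\rho$.
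\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma$ be obtained from $\Gamma'$ by contracting an edge $e$. A set of vertices of $\Gamma$ and its preimage have the same $\gamma$. So forgetting the $j_e^\nu$ turns a plan on $\Gamma'$ into a plan on $\Gamma$, and does not increase the debt.

Conversely, every plan on $\Gamma$ lifts to a plan with the same debt. If $e$ is a loop, take $j_e^\nu=0$. Otherwise $e$ joins $u$ to $u'$ and is contracted to $v$. For sets $A,A'$ of other vertices, supermodularity gives
$$
\bigl(\gamma(A\cup\{u\})-B(A)\bigr)+\bigl(\gamma(A'\cup\{u'\})-B(A')\bigr)\leq B(v).
$$
We can thus write $B(v)=B'(u)+B'(u')$ with each summand at least the maximum of the corresponding bracket, and this defines a break divisor on $\Gamma'$. Split $B_\nu(v)$ in this way for large $\nu$, and as $B_\nu(v)+0$ for the remaining $\nu$. A unique choice of the $j_e^\nu$ realizes these splittings, and the debt is unchanged. This proves (b). It also reduces (a) to the graph without edges, where $B_\nu=\sum_iF_Q(d_i)\geq F_Q(g-1)\geq0$.

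For (c), put $j_e=\sum_\nu j_e^\nu$. Then $\sum_\nu c_\nu(j_e^\nu)$ is a sum of at least $|j_e|$ distinct positive integers, so it is at least $\binom{|j_e|+1}{2}$. Equality is attained by distributing $1,\ldots,|j_e|$ among the rounds according to level. This gives \eqref{eq:Phi0}.

Removing a directed cycle from a flow preserves $B$ and does not increase the cost, so some optimal flow in \eqref{eq:Phi0} is acyclic. As $B\geq0$, it satisfies $|j_e|\leq\sum_i\max(d_i,0)$. The $|d_i|$ satisfy the same bound. If $p$ exceeds this bound, the whole flow can be carried out in round $0$, at the same cost and without debt.
\end{proof}

We will use the following theorem of Edmonds and Giles \cite{eg}. {\it Let $f$ be an integer-valued supermodular function on the subsets of vertices of a finite directed graph. Consider the real functions on the arcs that lie between given integer bounds and whose net inflow into each subset $U$ is at least $f(U)$. They form a polytope with integral vertices.}

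\begin{prop}\label{prop:potential}
Let $\rho$ and the $\ell_e$ be positive real numbers, linearly independent over $\QQ$, and let $r\geq0$ satisfy $p^{r+1}>\max|d_i|$. Among the plans with $j^\nu=0$ for $\nu>r$ there is a unique cheapest one. For this plan there are real numbers $\beta_\nu(v)$, for $v\in V$ and $0\leq\nu\leq r$, with the following properties.
\begin{enumerate}
\item[(i)] For $\nu<r$ the step $\beta_\nu(v)-\beta_{\nu+1}(v)$ lies in $[0,\rho]$. It equals $0$ if $B_\nu(v)>0$, and it equals $\rho$ if $B_\nu(v)<0$.
\item[(ii)] Let $e=\{a,\bar a\}$ with $a\in v$ and $\bar a\in u$. The slope $\sigma_a^\nu=(\beta_\nu(v)-\beta_\nu(u))/\ell_e$ satisfies
$$
c_\nu(j_a^\nu)-c_\nu(j_a^\nu-1)\leq\sigma_a^\nu\leq c_\nu(j_a^\nu+1)-c_\nu(j_a^\nu).
$$
\item[(iii)] Each set $A_\tau=\{v\mid\beta_r(v)\geq\tau\}$, $\tau\in\RR$, satisfies $B(A_\tau)=\gamma(A_\tau)$.
\end{enumerate}
\end{prop}

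\begin{proof}
Consider the directed graph on $V\times\{0,\ldots,r\}$ with the following arcs. For each $\nu$ there is an oriented copy of each edge $e$, carrying $j_e^\nu$. For $\nu<r$ there is an arc $(v,\nu)\to(v,\nu+1)$, carrying $B_\nu(v)$. Given arbitrary real values on the arcs, let $w$ be the net inflow at each vertex, including the supplies $j_i^\nu$ of the legs. Impose the conditions
\begin{equation}\label{eq:constraints}
w(U)\geq\gamma(U_r)\ \text{ for all }U,\qquad\text{where }U_r=\{v\mid(v,r)\in U\}.
\end{equation}
The total of $w$ is $\gamma(V)$. So these conditions say that $w(v,\nu)=0$ for $\nu<r$, and that $B=w(\cdot,r)$ satisfies the inequalities of a break divisor. The integral solutions are therefore our plans.

Interpolating the $c_\nu$ linearly extends the cost to a convex function that is affine on each unit cube of the lattice. It is proper on the polyhedron \eqref{eq:constraints}, so it attains its minimum there. By the Edmonds--Giles theorem, the convex set of minimizers meets each unit cube in a polytope with integral vertices. If this set were not a single point, it would contain two distinct plans in one unit cube. On an edge $e$ where they differ, their values of $\sum_\nu c_\nu(j_e^\nu)$ differ by a nonempty sum of integers of distinct levels, which is nonzero. This contradicts the linear independence. So the real minimizer is unique, and it is a plan.

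Linear programming duality now gives multipliers $y_U\geq0$, vanishing unless \eqref{eq:constraints} is an equality for $U$, such that this plan minimizes the cost minus $\sum y_Uw(U)$ over all real values on the arcs. Put $\beta_\nu(v)=\sum_{U\ni(v,\nu)}y_U$. The unconstrained problem splits over the arcs. For each arc it says that the value of $\beta$ at the head minus its value at the tail is a subgradient of the cost of that arc. For the two kinds of arcs this gives (ii) and (i).

Finally, the sets $A$ with $B(A)=\gamma(A)$ include $\emptyset$, $V$, and the $U_r$ with $y_U>0$. By supermodularity they are closed under unions and intersections. Each $A_\tau$ is obtained from the listed sets by these operations, which proves (iii).
\end{proof}

\section{The theta function near a maximally degenerate curve}

In this section $\Gamma$ is {\it trivalent}: every vertex has genus $0$ and three flags. For each vertex take a copy of $\PP^1_\ZZ$, and assign to its flags $a$ the points $q_a\in\{0,1,\infty\}$. Let $x_a$ be a projective coordinate that vanishes at $q_a$ and takes the values $1$ and $\infty$ at the other two points. Gluing by
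$$
x_ax_{\bar a}=t_e,\qquad e=\{a,\bar a\},
$$
gives a stable pointed curve over $\ZZ[[t]]=\ZZ[[t_e\mid e\in E]]$; see \cite{in,ichikawa}. Three-pointed lines are rigid and $t_e$ is the smoothing parameter of the node $e$, so this is the formal universal deformation of the curve $t=0$ \cite{dm}.

On this family $\vartheta$ becomes a power series $\vartheta_\Gamma\in\ZZ[[t]]$, well defined up to a unit. It generates the zeroth Fitting ideal of $R^1\pi_*L$. Put
$$
\ord_{\ell,\rho}\Bigl(\sum_\alpha f_\alpha t^\alpha\Bigr)=\min_{f_\alpha\neq0}\bigl(\langle\alpha,\ell\rangle+\rho\lev(f_\alpha)\bigr).
$$

We first express $\vartheta_\Gamma$ as a determinant. Choose $N>\max|d_i|$, and put $N_a=N$ for half-edges and $N_i=\max(d_i,0)$ for legs. For a function on the disjoint union of the lines, let $\phi_{a,m}$ be the coefficient of $x_a^m$ in its Laurent expansion at $q_a$. For a cycle $z\in H(V)$ let $z_a$ be the multiplicity with which $z$ leaves a vertex through the flag $a$, so that $\sum_{a\in v}z_a=0$, and put $\phi_z=\sum_az_a\phi_{a,0}$.

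Let $\mathsf M$ be the following matrix. Its columns are indexed by the functions
$$
x_a^{-m},\qquad a\text{ a flag},\quad1\leq m\leq N_a,
$$
each extended by zero to the other lines. Its rows are the functionals
$$
\begin{array}{ll}
\phi_{\bar a,-m}-t_e^m\phi_{a,m},&a\text{ a half of an edge }e,\quad1\leq m\leq N,\\
\phi_{i,m},&i\in I_-,\quad1\leq m<|d_i|,\\
\phi_z,&z\text{ in a basis of }H(V).
\end{array}
$$

\begin{prop}\label{prop:matrix}
The matrix $\mathsf M$ is square, and $\det\mathsf M$ and $\vartheta_\Gamma$ generate the same ideal in $\Lambda=\ZZ[[t]]/(t_e^N\mid e\in E)$.
\end{prop}

\begin{proof}
Over $\Lambda$, the complement of the nodes is affine, and it is a disjoint union of punctured lines. The functions on it with poles of order at most $N_i$ at the marked points have a basis consisting of the constants $1_v$ and the $x_a^{-m}$, where now $m\geq1$ is unbounded for half-edges.

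At a node, the ring $\Lambda[[x_a,x_{\bar a}]]/(x_ax_{\bar a}-t_e)$ embeds in $\Lambda((x_a))\times\Lambda((x_{\bar a}))$. The quotient is free. Its coordinates are $\phi_{a,0}-\phi_{\bar a,0}$ and, for both halves $a$ of $e$ and all $m\geq1$, the functionals $\phi_{\bar a,-m}-t_e^m\phi_{a,m}$. At a point $q_i$ with $i\in I_-$, the sections of $L$ are cut out by $\phi_{i,m}$ for $0\leq m<|d_i|$. Hence $H^1(L)$ is the cokernel of the map given by all these functionals on the basis above.

For $m>N$ the functional at a node is $\phi_{\bar a,-m}$. It is $1$ on $x_{\bar a}^{-m}$ and $0$ on the other basis elements, so these rows and columns cancel. The constants $1_v$ are seen only by the rows with $m=0$. These rows are indexed by the edges of $\Gamma^*$, and their values on the constants give the boundary map $\ZZ^{E(\Gamma^*)}\to\ZZ^V$. This map is surjective with kernel $H(V)$. We may therefore delete the constants and replace the rows with $m=0$ by the $\phi_z$.

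Thus $\mathsf M$ presents $H^1(L)$ over $\Lambda$. Its number of columns minus its number of rows is $\sum d_i+|I_-|-\gamma(V)=0$. Fitting ideals commute with base change, and the proposition follows.
\end{proof}

\begin{prop}\label{prop:order}
For all $\ell\in\RR^E_{\geq0}$ and $\rho\in[0,\infty]$ we have
$$
\ord_{\ell,\rho}(\vartheta_\Gamma)=\Phi_\rho(\Gamma,\ell).
$$
\end{prop}

\begin{proof}
By Dickson's lemma each side is a minimum of finitely many linear forms in $(\ell,\rho)$ with nonnegative coefficients. By continuity, including the limit $\rho\to\infty$, we may assume that $\rho$ and the $\ell_e$ are finite, positive, and linearly independent over $\QQ$.

Choose $N$ so large that also $N\min\ell_e>\Phi_\rho(\Gamma,\ell)$. By Proposition~\ref{prop:matrix} it suffices to prove that $\ord_{\ell,\rho}(\det\mathsf M)=\Phi_\rho(\Gamma,\ell)$. Define $r$ by $p^r\leq N<p^{r+1}$. In a cheapest plan, every integer occurring in one of the sums $c_\nu(j_e^\nu)$ is less than $N$. Such a plan has $j^\nu=0$ for $\nu>r$, so it is the plan of Proposition~\ref{prop:potential}.

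\smallskip
{\it Step 1: expansion and lower bound.}
We expand $\det\mathsf M$ by choosing one of the two terms in each row of the first kind. Let $T_a\subseteq\{1,\ldots,N\}$ be the set of $m$ for which $t_e^m\phi_{a,m}$ is chosen. Put
$$
S_a=T_a\cup\{-m\mid1\leq m\leq N,\ m\notin T_{\bar a}\}
$$
for half-edges, and $S_i=\{m\mid1\leq m<-d_i\}$ for legs. Then
\begin{equation}\label{eq:expansion}
\det\mathsf M=\sum_T\pm\det M_T\prod_{e\in E}\,\prod_{a\in e}\,\prod_{m\in T_a}t_e^m .
\end{equation}
Here $M_T$ is the integer matrix with the same columns as $\mathsf M$, whose rows are the {\it vertex rows} $\phi_{a,m}$, $m\in S_a$, and the {\it cycle rows} $\phi_z$.

For $a\in v$, we say that the column $x_a^{-m}$ and the row $\phi_{a,m}$ have {\it position} $(v,\lev(m))$. Let $j_a^\nu$ be the number of columns minus the number of vertex rows with flag $a$ and level $\nu$. For legs this agrees with the value prescribed in Section~2. For a half-edge it is the number of elements of level $\nu$ in $T_{\bar a}$ minus their number in $T_a$, so $j_{\bar a}^\nu=-j_a^\nu$. Thus $B_\nu(v)$ is the excess of columns over vertex rows at $v$ in levels at most $\nu$.

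Suppose that $\det M_T\neq0$. The vertex rows at $A\subseteq V$ and the $\phi_z$ with $z\in H(A)$ involve only the columns at $A$. Hence $B(A)\geq\gamma(A)$, and $j$ is a plan.

For a differential, let $\phi_{a,m}$ denote the coefficient of $x_a^m\,dx_a/x_a$. For $m'\geq1$ the differential $\omega_{b,m'}=x_b^{-m'}dx_b/x_b$ is regular away from $q_b$, and its expansions at all three points have integer coefficients. Differentiating $x_b^{-m'}$ gives, for $a,b\in v$,
\begin{equation}\label{eq:derivative}
m\,\phi_{a,m}(x_b^{-m'})=-m'\,\phi_{a,m}(\omega_{b,m'}).
\end{equation}
So the entry of $M_T$ in a vertex row of level $\mu$ and a column of level $\mu'>\mu$ is divisible by $p^{\mu'-\mu}$. In any nonzero term of the permutation expansion of $\det M_T$, at least $-B_\nu(v)$ rows at $v$ of level at most $\nu$ are matched with columns of level greater than $\nu$. Summing over $v$ and $\nu$ shows that $p^{\debt(j)}$ divides $\det M_T$.

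The exponent of $t_e$ in the term $T$ is at least $\sum_\nu c_\nu(j_e^\nu)$. Equality holds for all $e$ exactly when each $T_a$ consists, in each level $\nu$, of the $\max(0,-j_a^\nu)$ smallest positive integers of that level.

From now on let $j$ be the cheapest plan, let $T$ be this minimal choice for it, and put $M=M_T$. All other terms of \eqref{eq:expansion} have order strictly greater than $\Phi_\rho(\Gamma,\ell)$. It remains to show that $p^{-\debt(j)}\det M$ is prime to $p$.

\smallskip
{\it Step 2: reduction modulo $p$.}
Take $\beta$ from Proposition~\ref{prop:potential}. Give each column and vertex row in position $(v,\nu)$ the weight $\beta_\nu(v)$. The groups $H(A_\tau)$ form a filtration of $H(V)$ by direct summands. We choose the basis of $H(V)$ adapted to it, and give the row $\phi_z$ the weight $\max\{\tau\mid z\in H(A_\tau)\}$. Every nonzero entry of $M$, in row $R$ and column $C$, satisfies
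\begin{equation}\label{eq:weights}
\rho\lev(M_{RC})\geq\wt(R)-\wt(C).
\end{equation}
For vertex rows this follows from (i) and the divisibility above. For a cycle row, the column lies at a vertex $v$ on the cycle, so that $\wt(R)\leq\beta_r(v)\leq\wt(C)$.

By (iii) there are $B(A_\tau)$ cycle rows of weight at least $\tau$, so their total weight is $\sum_vB(v)\beta_r(v)$. Summation by parts and (i) give
$$
\sum_R\wt(R)-\sum_C\wt(C)=-\sum_v\sum_{\nu<r}B_\nu(v)\bigl(\beta_\nu(v)-\beta_{\nu+1}(v)\bigr)=\rho\debt(j).
$$
Define a matrix $\overline M$ over $\FF_p$ as follows. Where \eqref{eq:weights} is an equality, its entry is the residue of $M_{RC}/p^{\lev(M_{RC})}$. All other entries are zero. The permutation expansion shows that
$$
p^{-\debt(j)}\det M\equiv\det\overline M\pmod p.
$$
We have $\overline M_{RC}=0$ if $\wt(R)<\wt(C)$, and $\overline M_{RC}=M_{RC}\bmod p$ if $\wt(R)=\wt(C)$.

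Draw an arrow $(v,\nu)\to(v,\nu+1)$ if the step $\beta_\nu(v)-\beta_{\nu+1}(v)$ is $0$, and an arrow $(v,\nu+1)\to(v,\nu)$ if this step is $\rho$. Consider a vertex row in position $(v,\mu)$ and a column in position $(v,\mu')$. If $(v,\mu)$ can be reached from $(v,\mu')$ by a possibly empty sequence of arrows, the entry of $\overline M$ is the residue of $p^{-\max(0,\mu'-\mu)}M_{RC}$. Otherwise it is zero.

We record two facts about a half-edge $a\in v$. The steps at the other end of the edge lie in $[0,\rho]$, and therefore
\begin{equation}\label{eq:monotone}
\sigma_a^{\mu'}\leq\sigma_a^\mu\quad\text{if $(v,\mu)$ can be reached from $(v,\mu')$.}
\end{equation}
Next, by the choice of $T$, an integer $m\geq-N$ of level $\mu\leq r$ lies in $S_a$ exactly when $m\leq c_\mu(j_a^\mu)-c_\mu(j_a^\mu+1)$. For such integers (ii) gives
\begin{equation}\label{eq:threshold}
m\in S_a\ \Rightarrow\ m\leq-\sigma_a^\mu,\qquad m\notin S_a\ \Rightarrow\ m\geq-\sigma_a^\mu.
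\end{equation}

Suppose that $\overline M\xi=0$ for a nonzero vector $\xi=(\xi_{b,m'})$ over $\FF_p$. Let $\Sigma$ be the set of positions that can be reached from the position of a nonzero coordinate of $\xi$. We will show that the columns of $\overline M$ with position in $\Sigma$ are linearly independent, which is a contradiction.

\smallskip
{\it Step 3: independence on one line.}
The positions in $\Sigma$ with a given vertex $v$ and a given weight $\tau$, if there are any, form an interval $\{v\}\times[\nu,\nu']$. We call it a {\it run}. Since $\Sigma$ is closed under the arrows, $\nu'=r$ if $\beta_r(v)=\tau$, and otherwise $\nu'<r$ and $v\notin A_\tau$. Consider the following functionals:
\begin{itemize}
\item the vertex rows with position in the run;
\item if $\nu'=r$, also the $\phi_{a,0}$ for those flags $a\in v$ that are legs in $I_-$ or half-edges leading to $A_\tau$.
\end{itemize}
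We claim that {\it these functionals are linearly independent modulo $p$ on the span of $1_v$ and the columns in the run.}

Let $[\nu,\nu'']$ be the longest interval starting at $\nu$ on which all steps at $v$ equal $\rho$. The position $(v,\nu)$ cannot be reached from a position of lower level in $\Sigma$, since the run starts at $\nu$. So $\xi$ has a nonzero coordinate at $v$ with level in $[\nu,\nu'']$. Put $Q=p^\nu$, and define differentials on $\PP^1_{\FF_p}$ by
$$
\omega=\sum\frac{m'}{p^{\lev(m')}}\,\xi_{b,m'}\,\omega_{b,m'},\qquad
\eta=\sum\frac{m'}{p^{\lev(m')}}\,\xi_{b,m'}\,\omega_{b,m'/Q},
$$
both sums being over the columns at $v$ with level in $[\nu,\nu'']$. Then $\eta\neq0$. It is the image of $\omega$ under the $\nu$-th power of the Cartier operator, so $\phi_{a,m}(\eta)=\phi_{a,Qm}(\omega)$ for all $a\in v$ and all $m$.

By \eqref{eq:derivative}, $\phi_{a,m}(\omega_{b,m'})$ vanishes modulo $p$ if $m=0$ or $\lev(m)>\lev(m')$. In particular $\phi_{a,m}(\omega)=0$ if $m=0$ or $\lev(m)>\nu''$. Now let $m\in S_a$ have level $\mu\in[\nu,\nu'']$. Only the coordinates of $\xi$ with level in $[\mu,\nu'']$ contribute to the row $\phi_{a,m}$ of the equation $\overline M\xi=0$. Multiplying this row by $-m/p^\mu$ and using \eqref{eq:derivative}, we again get $\phi_{a,m}(\omega)=0$.

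Let $o_a$ be the least $m$ with $\phi_{a,m}(\eta)\neq0$. We conclude that
$$
Qo_a\neq0,\qquad\lev(Qo_a)\in[\nu,\nu''],\qquad Qo_a\notin S_a,
$$
and $Qo_a\geq-N_a$ by the definition of $\eta$.

It follows that every functional $\phi_{a,m}$ in the claim has $m<Qo_a$. Indeed, for a leg $i\in I_-$ the conditions just listed force $Qo_i\geq|d_i|$. For a half-edge put $\mu'=\lev(Qo_a)$. Put $\mu=\lev(m)$ if $m\neq0$, and $\mu=r$ if $m=0$; in the latter case $\sigma_a^r\leq0$, because $a$ leads to $A_\tau$. The position $(v,\mu)$ can be reached from $(v,\mu')$ through $(v,\nu)$, so \eqref{eq:monotone} and \eqref{eq:threshold} give
$$
m\leq-\sigma_a^\mu\leq-\sigma_a^{\mu'}\leq Qo_a.
$$
Equality is excluded because $Qo_a\notin S_a\cup\{0\}$.

The differential $\eta$ has order $o_a-1$ at $q_a$ and is regular away from the three points $q_a$. Hence $\sum_{a\in v}o_a\leq1$, and
$$
H^1\bigl(\PP^1_{\FF_p},\calO(-\textstyle\sum o_aq_a)\bigr)=0.
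$$
Therefore the $\phi_{a,m}$ with $-\lfloor N_a/Q\rfloor\leq m<o_a$ are linearly independent on $H^0(\PP^1_{\FF_p},\calO(\sum\lfloor N_a/Q\rfloor q_a))$. Taking $Q$-th powers identifies this space with the span of $1_v$ and the columns at $v$ of level at least $\nu$, and it identifies $\phi_{a,m}$ with $\phi_{a,Qm}$. So the functionals in the claim are independent on that span. If $\nu'<r$, they vanish modulo $p$ on the columns of level greater than $\nu'$, by \eqref{eq:derivative}. The claim follows.

\smallskip
{\it Step 4: the rank count.}
Let $Y=\{v\mid(v,r)\in\Sigma\}$ and $Y_\tau=\{v\in Y\mid\beta_r(v)=\tau\}$. Consider the block of $\overline M$ formed by the columns in $\Sigma$ of weight $\tau$, the vertex rows in $\Sigma$ of weight $\tau$, and the cycle rows of weight $\tau$. Its entries are those of $M$ modulo $p$.

A linear relation among the rows of this block is a combination of vertex rows plus some $\phi_z$, where $z\in H(A_\tau)\otimes\FF_p$ is a combination of basis cycles of weight $\tau$. At the vertex $v$ of a run of weight $\tau$, the relation involves only functionals from the claim. It vanishes on the columns of the run, and also on $1_v$, since $\sum_{a\in v}z_a=0$. By the claim, no vertex row occurs in the relation, and $z$ avoids $Y_\tau$.

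The group $H(A_\tau\setminus Y_\tau)$ contains all basis cycles of weight greater than $\tau$. So the rank of the block exceeds its number of vertex rows by at least
$$
\gamma(A_\tau)-\gamma(A_\tau\setminus Y_\tau)\geq B(A_\tau)-B(A_\tau\setminus Y_\tau)=B(Y_\tau),
$$
where we used (iii). Since $\overline M$ is block triangular with respect to the weights, the rank of its columns in $\Sigma$ is at least the number of vertex rows in $\Sigma$ plus $B(Y)$.

On the other hand, let $\{v\}\times[\mu_1,\mu_2]$ be a maximal interval in $\Sigma$. In it the excess of columns over vertex rows is $B_{\mu_2}(v)-B_{\mu_1-1}(v)$. No arrow leaves the interval, so (i) gives $B_{\mu_1-1}(v)\geq0$, and $B_{\mu_2}(v)\leq0$ unless $\mu_2=r$. Hence the number of columns in $\Sigma$ is at most the number of vertex rows in $\Sigma$ plus $B(Y)$. These columns are therefore independent. This contradiction shows that $\det\overline M\neq0$.
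\end{proof}

\section{The class of the theta divisor on toroidal models}

Let $k$ be a field or the ring $\ZZ_p$. If $k$ is a field of positive characteristic we take $p$ to be that characteristic, and for a field of characteristic zero $p$ may be any prime. The boundary of $\oMgn\otimes k$, together with the special fiber when $k=\ZZ_p$, is a normal crossings divisor. By a {\it toroidal model} we mean the modification $b:X\to\oMgn\otimes k$ given by a subdivision of the cone complex of this divisor.

Let $Z$ be an irreducible component of the preimage of this divisor in $X$. Let $\Gamma_Z$ be the dual graph of the curve over the generic point of $Z$, and let $\ell_Z$ be the vector of orders along $Z$ of the smoothing parameters of its nodes. Put $\rho_Z=\ord_Z(p)$. Thus $\rho_Z=0$ over a field of characteristic zero, and $\rho_Z=\infty$ over a field of characteristic $p$.

\begin{thm}\label{thm:main}
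Let $k$ be any field or $\ZZ_p$, and let $b:X\to\oMgn\otimes k$ be a toroidal model. The theta function $\vartheta$ is not identically zero, and its order of vanishing along each $Z$ is the minimal cost $\Phi_{\rho_Z}(\Gamma_Z,\ell_Z)$ defined in \eqref{eq:Phi}. Consequently the closure of $D_\ud$ in $X$ is a Weil divisor of class
$$
b^*\left(-\lambda_1+\sum_{i=1}^n\binom{d_i+1}{2}\psi_i\right)-\sum_Z\Phi_{\rho_Z}(\Gamma_Z,\ell_Z)\,[Z].
$$
\end{thm}

\begin{proof}
Propositions~\ref{prop:basic}(a) and~\ref{prop:order} show that $\vartheta_\Gamma$ is nonzero modulo every prime. The geometric fibers of $\oMgn$ over $\ZZ$ are smooth and irreducible \cite{dm}, so $D_\ud$ is a divisor on each fiber of $\Mgn$.

Write $\Gamma_Z$ as a contraction of a trivalent graph $\Gamma$, and extend $\ell_Z$ by zero to a vector $\ell$ on the edges of $\Gamma$. Over the formal chart $\op{Spec}k[[t]]$ of Section~3, the model $X$ is a toric modification in the coordinates $t_e$, together with $p$ when $k=\ZZ_p$. One branch of $Z$ over this chart corresponds to the ray through $\ell$, respectively $(\ell,\rho_Z)$. The order of vanishing along it is the monomial valuation with these weights. Hence
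$$
\ord_Z(\vartheta)=\ord_{\ell,\rho_Z}(\vartheta_\Gamma)=\Phi_{\rho_Z}(\Gamma,\ell)=\Phi_{\rho_Z}(\Gamma_Z,\ell_Z)
$$
by Propositions~\ref{prop:order} and~\ref{prop:basic}(b). The divisor of $b^*\vartheta$ is the closure of $D_\ud$ plus $\sum_Z\ord_Z(\vartheta)Z$, and its class is the pullback of \eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:basic}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charp}]
We evaluate $\Phi_0$ and $\Phi_\infty$ on the graphs with one edge, of length $1$. For a loop, the plan $j_e^\nu=0$ has no debt, so the coefficient of $\delta_{irr}$ vanishes.

For $\delta_h^P$ with $d_P\geq h$, let $u$ be the vertex of genus $h$ with legs $P$, and let $v$ be the other vertex. Let $J^\nu$ be the number of chips moved from $u$ to $v$ in round $\nu$, and put $J=\sum J^\nu$. The condition $B(v)\geq\gamma(\{v\})$ says that $J\geq J_0$, where
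$$
J_0=\begin{cases}d_P-h,&I_-\not\subseteq P,\\ d_P-h+1,&I_-\subseteq P.\end{cases}
$$
The condition at $u$ says that $J\leq d_P-h+1$ if $P$ meets $I_-$, and that $J\leq d_P-h$ otherwise. In all cases $J=J_0$ is allowed, so $\Phi_0=\binom{J_0+1}{2}$. This proves the theorem in characteristic zero.

The plan attaining this value distributes $1,\ldots,J_0$ among the rounds according to level. With $Q=p^{\nu+1}$ it has
\begin{align*}
B_\nu(v)&=\sum_{i\notin P}F_Q(d_i)+F_Q(J_0)\geq F_Q(g-1-d_P+J_0)\geq F_Q(-1)=0,\\
B_\nu(u)&=\sum_{i\in P}F_Q(d_i)-F_Q(J_0)\geq F_Q(d_P)-F_Q(J_0).
\end{align*}
If $J_0\leq d_P$, there is no debt, and $\Phi_\infty=\Phi_0$.

The remaining case is $h=0$ and $I_-\subseteq P$, where every plan has $J=d_P+1$. We always have $\sum_{i\in P}\lfloor d_i/Q\rfloor\leq\lfloor d_P/Q\rfloor$. Equality holds for $Q=1$ and fails for large $Q$, so $Q_P$ is well defined. The condition $B_\nu(u)\geq0$ reads
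\begin{equation}\label{eq:tail}
\sum_{\mu>\nu}J^\mu\geq1+\sum_{i\in P}\lfloor d_i/Q\rfloor,\qquad Q=p^{\nu+1}.
\end{equation}
The cost of a plan without debt is thus a sum of at least $d_P+1$ distinct positive integers, at least $\lfloor d_P/Q_P\rfloor+1$ of which are divisible by $Q_P$. The largest of them is at least $\epsilon_0^P$, so the cost is at least $\binom{d_P+1}{2}+\epsilon_0^P$.

Conversely, distribute $1,\ldots,d_P,\epsilon_0^P$ among the rounds according to level. The cost of this plan is at most their sum. The left side of \eqref{eq:tail} equals $\lfloor d_P/Q\rfloor+1$ for $Q\leq Q_P$, and it is at least $\lfloor d_P/Q\rfloor$ for $Q>Q_P$. In both cases \eqref{eq:tail} holds. The vertex $v$ only receives chips, so the plan has no debt, and $\Phi_\infty=\binom{d_P+1}{2}+\epsilon_0^P$.
\end{proof}

The function $\Phi_\rho$ also describes the position of $\oD$ relative to the boundary strata.

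\begin{cor}\label{cor:strata}
\begin{enumerate}
\item[(a)] Over a field, the multiplicity of $\oD$ at the generic point of the stratum with dual graph $\Gamma$ is
$$
\Phi_\rho(\Gamma,\mathbf 1)-\sum_{e\in E}\Phi_\rho(\Gamma,\mathbf 1_e).
$$
Here the $\mathbf 1_e$ are the unit vectors, $\mathbf 1$ is their sum, and $\rho$ is $0$ in characteristic zero and $\infty$ in characteristic $p$.
\item[(b)] Let $K$ be an algebraically closed field, complete for a nontrivial non-Archimedean valuation. Let $p$ be its residue characteristic, or any prime if that is zero, and put $\rho=\val(p)$. Let $\Gamma$ be trivalent, with positive lengths $\ell_e\in\val(K^*)$. Then $(\Gamma,\ell)$ is the skeleton of a pointed curve in $D_\ud(K)$ if and only if $\Phi_\rho(\Gamma,\cdot)$ is not affine on any neighborhood of $\ell$.
\end{enumerate}
\end{cor}

\begin{proof}
Near the stratum, a local equation of $\oD$ is $\vartheta/\prod_et_e^{\Phi_\rho(\Gamma,\mathbf 1_e)}$. Its multiplicity is its order for the monomial valuation with weights $\mathbf 1$, which gives (a).

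The curves over $K$ with skeleton $(\Gamma,\ell)$ are the fibers of the family of Section~3 over the affinoid $\{\val(t_e)=\ell_e\}$. A power series has no zero on this affinoid exactly when it is a unit there, that is, when a single monomial has the least valuation. This happens exactly when $\ord_{\ell',\rho}(\vartheta_\Gamma)$ is an affine function of $\ell'$ near $\ell$. Now (b) follows from Proposition~\ref{prop:order}.
\end{proof}

We end with an example of each statement. Let $\Gamma$ consist of two vertices joined by two edges, one vertex having genus $h\geq1$ and no legs. Then
$$
\Phi_0(\Gamma,\ell)=\min_{0\leq j\leq h}\left(\binom{j+1}{2}\ell_1+\binom{h-j+1}{2}\ell_2\right).
$$
This function vanishes on both rays, so the class of $\oD$ on $\oMgn$ does not detect it. In characteristic zero, $\oD$ contains this stratum with multiplicity $\lfloor(h+1)^2/4\rfloor$.

Next take $g=1$ and $\ud=(p,-p)$. Let $\Gamma$ be a loop joined by an edge of length $\ell$ to a vertex carrying both legs. One chip has to cross this edge, and it only arrives in round $1$. It can be borrowed and moved in round $0$, or moved in round $1$, so $\Phi_\rho=\min(\ell+\rho,p\ell)$. In mixed characteristic the corner is at $\ell=\rho/(p-1)$. This is $\val(\zeta_p-1)$, as it should be for the $p$-torsion point $\zeta_p$ of the Tate curve.

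\begin{thebibliography}{99}

\bibitem{aeg} O.~Amini, E.~Esteves, E.~Garcez, {\it Limit canonical series}, preprint, 2025.

\bibitem{agr} O.~Amini, L.~Gierczak, H.~Richman, {\it Tropical Weierstrass points and Weierstrass weights}, arXiv:2303.07729.

\bibitem{abks} Y.~An, M.~Baker, G.~Kuperberg, F.~Shokrieh, {\it Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem}, Forum Math. Sigma {\bf 2} (2014), e24.

\bibitem{bcggm} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, M.~M\"oller, {\it Compactification of strata of Abelian differentials}, Duke Math. J. {\bf 167} (2018).

\bibitem{bbhj} A.~M.~Botero, J.~I.~Burgos Gil, D.~Holmes, R.~de Jong, {\it Pure extension of the theta divisor over the moduli space of abelian varieties}, arXiv:2602.22162.

\bibitem{cukierman} F.~Cukierman, {\it Families of Weierstrass points}, Duke Math. J. {\bf 58} (1989), 317--346.

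\bibitem{dm} P.~Deligne, D.~Mumford, {\it The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES {\bf 36} (1969), 75--109.

\bibitem{eg} J.~Edmonds, R.~Giles, {\it A min-max relation for submodular functions on graphs}, Ann. Discrete Math. {\bf 1} (1977), 185--204.

\bibitem{em} E.~Esteves, N.~Medeiros, {\it Limit canonical systems on curves with two components}, Invent. Math. {\bf 149} (2002), 267--338.

\bibitem{frss} T.~Foster, J.~Rabinoff, F.~Shokrieh, A.~Soto, {\it Non-Archimedean and tropical theta functions}, arXiv:1705.08212.

\bibitem{gz} S.~Grushevsky, D.~Zakharov, {\it The double ramification cycle and the theta divisor}, arXiv:1206.7001.

\bibitem{hain} R.~Hain, {\it Normal functions and the geometry of moduli spaces of curves}, arXiv:1102.4031.

\bibitem{ichikawa} T.~Ichikawa, {\it Generalized Tate curve and integral Teichm\"uller modular forms}, Amer. J. Math. {\bf 122} (2000), 1139--1174.

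\bibitem{in} Y.~Ihara, H.~Nakamura, {\it On deformation of maximally degenerate stable marked curves and Oda's problem}, J. reine angew. Math. {\bf 487} (1997), 125--151.

\bibitem{kp} J.~L.~Kass, N.~Pagani, {\it Extensions of the universal theta divisor}, arXiv:1507.03564.

\bibitem{logan} A.~Logan, {\it The Kodaira dimension of moduli spaces of curves with marked points}, Amer. J. Math. {\bf 125} (2003), 105--138.

\bibitem{mz} G.~Mikhalkin, I.~Zharkov, {\it Tropical curves, their Jacobians and theta functions}, Contemp. Math. {\bf 465} (2008), 203--230.

\bibitem{muller} F.~M\"uller, {\it The pullback of a theta divisor to $\overline{\mathcal M}_{g,n}$}, arXiv:1203.3102.

\bibitem{murota} K.~Murota, {\it Computing the degree of determinants via combinatorial relaxation}, SIAM J. Comput. {\bf 24} (1995), 765--796.

\bibitem{prvz} N.~Pagani, A.~T.~Ricolfi, J.~van Zelm, {\it Pullbacks of universal Brill--Noether classes via Abel--Jacobi morphisms}, arXiv:1809.10668.

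\bibitem{sw} G.~Segal, G.~Wilson, {\it Loop groups and equations of KdV type}, Publ. Math. IH\'ES {\bf 61} (1985), 5--65.

\end{thebibliography}

\end{document}
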